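\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ga}{\mathcal{G}_\alpha}
\newcommand{\La}{\Lambda_\alpha}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Loj}{{\L}ojasiewicz}
\newcommand{\oprocend}{\hfill$\bullet$}

\title{Convergence of the Safe Gradient Flow\\
Without Constraint Qualifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

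\begin{document}
\maketitle

\begin{abstract}
This paper studies the asymptotic behavior of the safe gradient flow,
a continuous-time method for nonlinear programming that uses control
barrier functions to keep the feasible set invariant. For
real-analytic problems, its trajectories are known to converge when
the active constraint gradients are linearly independent and the
barrier gain is large enough. We remove both hypotheses. For every
positive gain, and with no constraint qualification, every bounded
solution, feasible or not, has finite arclength. If the solution is
complete, its limit satisfies the approximate Karush--Kuhn--Tucker
conditions. The proof rests on a \Loj{} inequality for several
functions whose constants do not depend on the multipliers. At points
satisfying the Mangasarian--Fromovitz condition, we also characterize
stability. Semistability is equivalent to local minimality, asymptotic
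stability to strict local minimality, and exponential stability to
quadratic growth. Examples show why the remaining hypotheses are
needed.
\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} engineering systems are steered by an
optimization algorithm that runs while the system operates. The state
of the algorithm is then a physical setpoint, so it should respect the
constraints and eventually come to rest. Approaching the set of
critical points does not guarantee the latter, because a trajectory
can drift along that set forever. For unconstrained problems, a
theorem of \Loj{} rules out such drift: a bounded gradient trajectory
of a real-analytic function has finite length, however degenerate the
critical points may be.

The safe gradient flow of Allibhoy and Cort\'es~\cite{AC} extends the
gradient flow to constrained problems. Its convergence theorem asks
for more than analyticity. The constraints must be nondegenerate, and
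a design gain $\alpha$ must exceed a threshold that depends on the
unknown primal-dual solutions. In this paper, we show that neither
requirement is needed, so that the theorem of \Loj{} holds for the
safe gradient flow in the same generality as for the gradient flow.

\subsection{Related Work}

\subsubsection{Safe Gradient Flows}
The work~\cite{AC} introduces the flow, generalizing a construction
for equality constraints in~\cite{Tanabe}. For real-analytic data,
under the linear independence constraint qualification (LICQ) and for
large $\alpha$, it proves convergence to a single critical point and
semistability of certain sets of minimizers with quadratic growth. It
also proves exponential stability under LICQ, strict complementarity,
and a second-order condition. The work~\cite{WCS} obtains global
asymptotic stability for any $\alpha$ when the critical point is
unique and a constraint qualification holds on all of $\real^n$.
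Regularity of the underlying controllers is studied in~\cite{MAC}.
Recent variants address feedback optimization~\cite{DMCH},
acceleration for strongly convex problems~\cite{GM}, and timed
recovery of feasibility~\cite{LWCQ}. The modified flow of~\cite{Ren}
weakens LICQ to separate rank conditions on equalities and
inequalities. Its local result assumes strict complementarity, and its
global result gives convergence to the set of critical points.

\subsubsection{\Loj{} Inequalities}
The finite-length theorem~\cite{Loj} extends to definable
functions~\cite{Kurdyka} and to subgradient systems~\cite{BDL}. For
analytic gradient flows, the stable equilibria are exactly the local
minimizers~\cite{AK}. The closest result in discrete time
is~\cite{BP}, which proves convergence of several sequential quadratic
programming (SQP) methods on tame programs under qualification
conditions. We borrow three ideas from this literature: proving
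gradient inequalities by resolution of singularities (see
\cite{BM,Feehan}), absorbing a decaying perturbation into the
energy~\cite{HT}, and deriving the \Loj{} exponent from the order of
growth~\cite{Gw}.

\subsubsection{Degenerate Nonlinear Programs}
Without constraint qualifications, local minimizers still satisfy
sequential optimality conditions~\cite{AHM,AMS}. The complementarity
residual we use appears in~\cite{AMS}. The work~\cite{Anitescu} shows
that the Mangasarian--Fromovitz constraint qualification (MFCQ) and
quadratic growth yield R-linear convergence of an exact-penalty SQP
method. Our result on exponential stability is a continuous-time
counterpart of it, with a bound proportional to the initial error and
with a converse.

\subsection{Contributions}
Our main contribution is Theorem~\ref{thm:global}. It states that, if
the data are real-analytic, or merely $C^1$ and subanalytic, then for
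every $\alpha>0$ every bounded solution of the safe gradient flow has
finite arclength. No constraint qualification is assumed, the solution
may be infeasible, and its multipliers may be unbounded. To our
knowledge, the conclusion is new even under LICQ when $\alpha$ is
small.

Our second contribution is the tool behind this result,
Theorem~\ref{thm:loj}. It is a \Loj{} inequality for linear
combinations of the gradients of several functions, uniform in the
coefficients.

Our third contribution is a set of necessary and sufficient conditions
for stability, valid for every $\alpha>0$ under MFCQ at the point in
question. Theorem~\ref{thm:exp} treats exponential stability.
Theorem~\ref{thm:stab} treats semistability, asymptotic stability, and
polynomial rates.

\subsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm, $[y]_+=\max\{y,0\}$,
$Dg$ for the Jacobian of $g$, and $\dist_S$ for the distance to a set
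$S$. Vector inequalities are componentwise. For a multi-index
$\kappa$, $y^\kappa=\prod_j y_j^{\kappa_j}$ and
$|\kappa|=\sum_j\kappa_j$. The letter $C$ denotes a positive constant
that may change from line to line. Relations involving time
derivatives hold for almost every time.

\section{Preliminaries}
We collect here what we need on nonlinear programs, the safe gradient
flow, and stability. Subanalytic sets are reviewed in
Appendix~\ref{ap:sub}.

\subsection{Optimality Conditions}
Let $f:\real^n\to\real$, $g:\real^n\to\real^m$, and
$h:\real^n\to\real^k$ be $C^1$, and consider
\begin{equation}\label{eq:nlp}
 \text{minimize } f(x)\quad\text{subject to } g(x)\le0,\ h(x)=0 .
\end{equation}
The feasible set is $\Cc$, and $I_0(x)=\{i\mid g_i(x)=0\}$. For
$\lambda=(u,v)\in\real^m\times\real^k$, the Lagrangian, the constraint
violation, and the complementarity residual are
\begin{align*}
 L(x,\lambda)&=f(x)+u^\top g(x)+v^\top h(x),\\
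 \nu(x)&=\textstyle\sum_i[g_i(x)]_++\sum_j|h_j(x)|,\\
 \sigma(x,\lambda)&=\textstyle\sum_i|u_ig_i(x)|+\sum_j|v_jh_j(x)| .
\end{align*}
Derivatives of $L$ are taken in $x$. A point $x^*\in\Cc$ is a
\emph{Karush--Kuhn--Tucker (KKT) point} if $\nabla L(x^*,\lambda)=0$
for some $\lambda$ with $u\ge0$ and $u_i=0$ for $i\notin I_0(x^*)$. It
is an \emph{approximate KKT point} if
$\nabla L(x^\ell,\lambda^\ell)\to0$ for some $x^\ell\to x^*$ and some
$\lambda^\ell$ with $u^\ell\ge0$ and $u_i^\ell=0$ for
$i\notin I_0(x^*)$. Every local minimizer is an approximate KKT
point~\cite{AHM}.

MFCQ holds at $x^*\in\Cc$ if $Dh(x^*)$ has full row rank and some
$\xi\in\ker Dh(x^*)$ satisfies $\nabla g_i(x^*)^\top\xi<0$ for all
$i\in I_0(x^*)$. The \emph{constant rank condition} (CRC) holds at
$x^*$ if, for every $I\subset I_0(x^*)$, the family
$\{\nabla g_i\}_{i\in I}\cup\{\nabla h_j\}_{j=1}^k$ has constant rank
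near $x^*$. LICQ implies both. We say that $x^*\in\Cc$ has
\emph{growth of order $r$} if, for some $\beta>0$,
\[
 f(x)\ge f(x^*)+\beta\norm{x-x^*}^r
 \quad\text{for all $x\in\Cc$ near $x^*$}.
\]
The case $r=2$ is \emph{quadratic growth}. We use three classical
facts.
\begin{itemize}
\item \emph{Robinson's bound}~\cite{Robinson}. Under MFCQ at $x^*$,
 $\dist_\Cc\le C\nu$ near $x^*$.
\item \emph{Hoffman's bound}~\cite{Hoffman}. If $g,h$ are affine and
 $\Cc\ne\emptyset$, then $\dist_\Cc\le C\nu$ on $\real^n$.
\item \emph{Second-order necessary
 condition}~\cite[Prop.~5.48]{BS}. Let the data be $C^2$ and let $x^*$
 be a local minimizer satisfying MFCQ. For each $d$ in the critical
 cone
 \begin{align*}
  \Gamma=\{d\mid{}&\nabla f(x^*)^\top d\le0,\ Dh(x^*)d=0,\\
  &\nabla g_i(x^*)^\top d\le0,\ i\in I_0(x^*)\},
 \end{align*}
 some KKT multiplier $\lambda$ satisfies
 $d^\top\nabla^2L(x^*,\lambda)d\ge0$.
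\end{itemize}

\subsection{The Safe Gradient Flow}
Given $\alpha>0$, the safe gradient flow~\cite{AC} is $\dot x=\Ga(x)$,
where
\begin{equation}\label{eq:qp}
\begin{aligned}
 \Ga(x)=\ &\underset{\xi\in\real^n}{\text{argmin}}
 &&\tfrac12\norm{\xi+\nabla f(x)}^2\\
 &\text{subject to}&& Dg(x)\xi\le-\alpha g(x)\\
 &&& Dh(x)\xi=-\alpha h(x).
\end{aligned}
\end{equation}
Its domain $\Dc$ is the set of $x$ for which \eqref{eq:qp} is
feasible. The constraints are affine in $\xi$, so a feasible $\xi$
equals $\Ga(x)$ if and only if some $\lambda=(u,v)$ satisfies
\begin{equation}\label{eq:kkt}
\begin{gathered}
 \xi=-\nabla L(x,\lambda),\qquad u\ge0,\\
 u^\top\big(Dg(x)\xi+\alpha g(x)\big)=0 .
\end{gathered}
\end{equation}
The set $\La(x)$ of these multipliers is therefore nonempty at every
$x\in\Dc$. Multiplying the first equation by $\xi=\Ga(x)$ gives, as
in~\cite{AC},
\begin{equation}\label{eq:energy}
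 \nabla f(x)^\top\xi=-\norm{\xi}^2
 +\alpha\big(u^\top g(x)+v^\top h(x)\big).
\end{equation}

\subsection{Solutions and Stability Notions}
In our setting $\Ga$ may be discontinuous and solutions may not be
unique. A \emph{solution} is a locally absolutely continuous curve
$x:[0,T)\to\real^n$, with $0<T\le\infty$, such that $x(t)\in\Dc$ and
$\dot x(t)=\Ga(x(t))$ for almost all $t$. It is \emph{maximal} if it
has no proper extension, and \emph{complete} if $T=\infty$.

Let $\mathcal K$ be $\Cc$ or $\real^n$. In the following definitions,
only solutions starting in $\mathcal K$ are considered. A point $x^*$
is \emph{Lyapunov stable relative to $\mathcal K$} if, for each
neighborhood $U$ of $x^*$, all solutions starting close enough to
$x^*$ stay in $U$. Such a point is
\begin{itemize}
\item \emph{semistable} if all maximal solutions starting near it
 converge to Lyapunov stable equilibria;
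\item \emph{asymptotically stable} if they all converge to $x^*$;
\item \emph{exponentially stable} if, for some $M\ge1$ and $\mu>0$,
 they all satisfy $\norm{x(t)-x^*}\le Me^{-\mu t}\norm{x(0)-x^*}$.
\end{itemize}

\section{Problem Formulation}
The convergence proof in~\cite[Sec.~V-D]{AC} uses the Lyapunov
function $W_\alpha=\alpha f+\nabla f^\top\Ga+\frac12\norm{\Ga}^2$.
LICQ makes $W_\alpha$ differentiable, and a large gain makes it
decrease. The second restriction is inherent to that function. For
$f(x)=x^2/2$ with no constraints, $W_\alpha(x)=(\alpha-1)x^2/2$
increases along the flow when $\alpha<1$. We ask whether these
restrictions are also inherent to the dynamics.

\begin{problem}\label{prob}
For an arbitrary gain $\alpha>0$,
\begin{enumerate}
\item characterize the stable, asymptotically stable, and
 exponentially stable points of the flow in terms of \eqref{eq:nlp};
\item decide whether analyticity of the data alone forces bounded
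 solutions to converge.
\end{enumerate}
\end{problem}

\section{\Loj{} Inequalities With Multipliers}
By \eqref{eq:kkt}, the velocity of the flow is a linear combination of
gradients whose coefficients may be unbounded. In this section we
bound such combinations from below. We first give a geometric
statement and then specialize it to \eqref{eq:nlp}.

\subsection{An Inequality for Several Functions}
Let $Z\subset\real^n\times\real^N$. We call
$(a;b)\in\real^n\times\real^N$ \emph{conormal to $Z$ at $(x,p)$} if it
is orthogonal to $w'(0)$ for every $C^1$ curve
$w:(-\epsilon,\epsilon)\to Z$ with $w(0)=(x,p)$.

\begin{theorem}[\Loj{} inequality for several functions]\label{thm:loj}
Let $Z\subset\real^n\times\real^N$ be compact and subanalytic. There
exist $C>0$, $\rho\in(0,1]$, and a rational $\gamma\in(0,\frac12)$
with the following property. If $(x,p)\in Z$, $\norm p\le\rho$, and
$(a;b)$ is conormal to $Z$ at $(x,p)$, then for every $i$,
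\begin{equation}\label{eq:loj}
 b_ip_i\le C\Big(|p_i|^\gamma\norm a+\sum_{l=1}^N[-b_lp_l]_+\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\pi=(\pi_x,P):\mathcal M\to Z$ be the surjection given by
Lemma~\ref{lem:res}. Fix a point of $P^{-1}(0)$ and coordinates
$y\in\real^d$ centered at it, as in that lemma. An index $l$ with
$P_l\equiv0$ in this chart contributes nothing below and satisfies
\eqref{eq:loj} trivially, so we discard it. For the other indices,
$P_l(y)=y^{\kappa_l}U_l(y)$ with $U_l$ nowhere zero and
$|\kappa_l|\ge1$. Choose an integer $A\ge3$ and an open cube $Y$
centered at $0$ on which, for all $j$ and $l$,
\[
 \norm{\partial_j\pi_x},\ \Big|\frac{\partial_jU_l}{U_l}\Big|,\
 \frac1{|U_l|},\ |\kappa_l|\le A,\qquad |y_j|\le\frac1{2dA}.
\]

Let $y\in Y$ and let $(a;b)$ be conormal at $(x,p)=\pi(y)$. The
coordinate lines through $y$ are mapped to curves in $Z$, so
$a^\top\partial_j\pi_x+\sum_lb_l\partial_jP_l=0$. After multiplication
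by $y_j$, this reads
\[
 y_j\,a^\top\partial_j\pi_x+\sum_lb_lp_l
 \Big(\kappa_{lj}+y_j\frac{\partial_jU_l}{U_l}\Big)=0 .
\]
Setting $S_\pm=\sum_l[\pm b_lp_l]_+$, we deduce that for every $j$,
\begin{equation}\label{eq:coord}
 \sum_l\kappa_{lj}[b_lp_l]_+\le AS_-+A|y_j|\big(\norm a+S_++S_-\big).
\end{equation}
Summing over $j$ and using $|\kappa_l|\ge1$ gives
$S_+\le dAS_-+\frac12(\norm a+S_++S_-)$. Hence
$S_+\le\norm a+(2dA+1)S_-$. We substitute this in \eqref{eq:coord} and
keep one term on the left:
\[
 \kappa_{ij}[b_ip_i]_+\le2A|y_j|\norm a+(2A+1)S_- .
\]
Among the $j$ with $\kappa_{ij}\ge1$, pick one with $|y_j|$ smallest.
Then $|y_j|^A\le|y^{\kappa_i}|\le A|p_i|$, which proves \eqref{eq:loj}
on $\pi(Y)$ with $\gamma=1/A$.

Finitely many such cubes cover the compact set $P^{-1}(0)$. Outside
their union, $\norm P>\rho$ for some $\rho\in(0,1]$. Thus every
$(x,p)\in Z$ with $\norm p\le\rho$ lies in the image of one of the
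cubes. Since $|p_i|\le1$, the smallest $\gamma$ and the largest $C$
serve for all of them.
\end{proof}

\begin{remark}[Role of the signs]\label{rem:signs}
Let $Z$ be the graph of an analytic map $\phi$ over a closed ball.
Where $\phi$ is small, \eqref{eq:loj} gives
\[
 |b_i|\,|\phi_i|^{1-\gamma}\le
 C\Big\lVert\sum_lb_l\nabla\phi_l\Big\rVert
 \quad\text{if all } b_l\phi_l\ge0 .
\]
For $N=1$ this is the classical gradient inequality. For $N>1$ it says
that each term retains its own lower bound in the sum, even when the
gradients are linearly dependent. The sign condition is needed, as
$\phi_1=\phi_2$ and $b=(1,-1)$ show. \oprocend
\end{remark}

We will often pass from \eqref{eq:loj} to a bound that is quadratic in
$\norm a$. For $E\in[0,1]$, $e_1,e_2\ge0$, and $\gamma\in(0,\frac12)$,
\begin{equation}\label{eq:square}
 E\le C(E^\gamma e_1+e_2)\ \Rightarrow\
 E^{2-2\gamma}\le4C^2e_1^2+2Ce_2 .
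\end{equation}
Indeed, either $E^{1-\gamma}\le2Ce_1$ or $E^{2-2\gamma}\le E\le2Ce_2$.

\subsection{Inequalities for the KKT Residual}

\begin{proposition}[KKT residual controls the objective]\label{prop:res}
Let $f,g,h$ be $C^1$ and subanalytic, and let $x^*\in\Cc$. There exist
$C>0$ and $\gamma\in(0,\frac12)$ such that, for all $x$ near $x^*$ and
all $\lambda\in\real^{m+k}$, the number $\Delta=|f(x)-f(x^*)|$
satisfies
\begin{align}
 \Delta^{2-2\gamma}&\le C\big(\norm{\nabla L(x,\lambda)}^2
 +\sigma(x,\lambda)\big),\label{eq:res1}\\
 \Delta&\le C\big(\norm{x-x^*}\norm{\nabla L(x,\lambda)}
 +\sigma(x,\lambda)\big).\label{eq:res2}
\end{align}
\end{proposition}

\begin{proof}
Let $I=I_0(x^*)$ and
$\zeta=\nabla f(x)+Dg_I(x)^\top u_I+Dh(x)^\top v$. For $i\notin I$,
$|g_i|$ is bounded away from zero near $x^*$, so
$|u_i|\le C\sigma$. Hence $\norm\zeta\le\norm{\nabla L}+C\sigma$.

Let $Z$ be the graph, over a closed ball centered at $x^*$, of
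\[
 x\mapsto p=\big(f(x)-f(x^*),\,g_I(x),\,h(x),\,x-x^*\big).
\]
This map vanishes at $x^*$. By the chain rule, the vectors
$\pm(-\zeta;1,u_I,v,0)$ and $\pm(0;1,u_I,v,-\zeta)$ are conormal to
$Z$ at $(x,p)$. Theorem~\ref{thm:loj}, applied to the first component
of $p$, gives
\[
 \Delta\le C(\Delta^\gamma\norm\zeta+\sigma),\qquad
 \Delta\le C(\norm{x-x^*}\norm\zeta+\sigma).
\]
After enlarging $C$ we may replace $\zeta$ by $\nabla L$ in both. The
second bound is then \eqref{eq:res2}, and the first yields
\eqref{eq:res1} by \eqref{eq:square}.
\end{proof}

When there are no constraints, \eqref{eq:res2} is the
Bochnak--\Loj{} inequality~\cite{BL}.

\section{Stability and Convergence Analysis}
We now solve Problem~\ref{prob}. After recording the basic properties
of solutions, we treat exponential stability, then general local
minimizers, and finally global convergence.

\subsection{Equilibria, Safety, and Existence of Solutions}
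Let $\Rc\subset\Dc$ be the set of $x$ at which $Dh(x)$ has full row
rank and some $\xi$ feasible for \eqref{eq:qp} satisfies all the
inequalities strictly. Rescaling $\xi$ shows that $\Rc$ does not
depend on $\alpha$, and that a feasible point lies in $\Rc$ exactly
when it satisfies MFCQ. The next lemma is essentially known,
cf.~\cite{AC,MAC}. We prove it for $C^1$ data.

\begin{lemma}[Basic properties of the flow]\label{lem:basic}
Let $\alpha>0$.
\begin{enumerate}
\item The zeros of $\Ga$ are the KKT points of \eqref{eq:nlp}. At such
 a point, $\La$ is the set of KKT multipliers.
\item Along any solution, $e^{\alpha t}h(x(t))$ is constant, while
 $e^{\alpha t}g_i(x(t))$ and $e^{\alpha t}\nu(x(t))$ are
 nonincreasing.
\item $\Rc$ is open. On $\Rc$, $\Ga$ is continuous and $\La$ is
 locally bounded with closed graph.
\item A solution starts from every point of $\Rc$. A maximal solution
 that stays in a compact subset of $\Rc$ is complete.
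\end{enumerate}
\end{lemma}

\begin{proof}
For (i), set $\xi=0$ in \eqref{eq:qp} and \eqref{eq:kkt}. Part (ii)
follows by integrating the constraints of \eqref{eq:qp}.

For (iii), let $\xi_0$ be strictly feasible at $x_0\in\Rc$. For $x$
near $x_0$, let $\bar\xi(x)$ be the projection of $\xi_0$ onto
$\{\xi\mid Dh(x)\xi=-\alpha h(x)\}$. It is continuous in $x$ and
satisfies the inequalities with some margin $\epsilon>0$. Thus $\Rc$
is open, and $\xi=\Ga(x)$ is bounded near $x_0$ because
$\norm{\xi+\nabla f}\le\norm{\bar\xi+\nabla f}$. By \eqref{eq:kkt},
\[
 (\xi+\nabla f)^\top(\bar\xi-\xi)=-u^\top(Dg\,\bar\xi+\alpha g)
 \ge\epsilon\textstyle\sum_iu_i .
\]
So $u$ is bounded, and then $v$ is bounded because $Dh$ has full row
rank. Feasibility for \eqref{eq:qp} and the conditions \eqref{eq:kkt}
pass to limits, and they determine $\xi$ uniquely. This gives the
continuity of $\Ga$ and the closed graph of $\La$.

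Part (iv) follows from (iii) and Peano's theorem.
\end{proof}

The following observation gives the necessity of the growth conditions
below.

\begin{lemma}[Fast convergence forces growth]\label{lem:halving}
Suppose that a complete solution with $x(0)\in\Cc$ converges to $x^*$,
and that $\norm{x(\tau)-x^*}\le\frac12\norm{x(0)-x^*}$ for some
$\tau>0$. Then
\[
 f(x(0))-f(x^*)\ge\norm{x(0)-x^*}^2/(4\tau).
\]
\end{lemma}

\begin{proof}
The solution stays in $\Cc$, so \eqref{eq:energy} gives
$\frac{d}{dt}f\le-\norm{\dot x}^2$. By the Cauchy--Schwarz inequality,
$f(x(0))-f(x^*)\ge\int_0^\tau\norm{\dot x}^2dt
\ge\norm{x(\tau)-x(0)}^2/\tau$.
\end{proof}

\subsection{Exponential Stability of Isolated Local Minimizers}
Our first stability result does not require subanalytic data.

\begin{theorem}[Characterization of exponential stability]\label{thm:exp}
Let $f,g,h$ be $C^2$, let MFCQ hold at $x^*\in\Cc$, and let
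$\alpha>0$. The following are equivalent:
\begin{enumerate}
\item $x^*$ has quadratic growth;
\item $x^*$ is exponentially stable relative to $\real^n$;
\item $x^*$ is exponentially stable relative to $\Cc$.
\end{enumerate}
\end{theorem}

Here $\Ga$ need not be differentiable at $x^*$, so we cannot
linearize. We construct instead a Lyapunov function that is
homogeneous of degree two. Assume (i), and normalize so that $x^*=0$
and $f(0)=0$. The set $\Lambda^*=\La(0)$ of KKT multipliers is
nonempty and compact. Put $Q_\lambda=\nabla^2L(0,\lambda)$ and
\[
 q(x)=\max_{\lambda\in\Lambda^*}\tfrac12x^\top Q_\lambda x,\qquad
 \delta(x)=\dist_\Gamma(x).
\]
The second-order necessary condition, applied to the objective
$f-\beta\norm x^2$, gives $q(d)\ge\beta\norm d^2$ for $d\in\Gamma$.
Comparing $x$ with its projection $\Pi_\Gamma(x)$, whose norm is at
most $\norm x$, we obtain
\begin{equation}\label{eq:q}
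 q(x)\ge\beta\norm x^2-C\norm x\delta(x)\qquad\text{for all }x .
\end{equation}

\begin{lemma}[Dissipation near a minimizer]\label{lem:diss}
Along solutions, as $x\to0$,
\begin{align}
 \tfrac{d}{dt}\big(q+\tfrac\alpha4\norm x^2\big)
 &\le-\alpha q+C\norm x\delta+o(\norm x^2),\label{eq:d1}\\
 \tfrac{d}{dt}\delta^2&\le-2\alpha\delta^2+O(\norm x^3).\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi=\Ga(x)$, $\lambda_x\in\La(x)$, and $\lambda\in\Lambda^*$.
These multipliers are bounded, so all remainders below are uniform in
them. As $x\to0$ we have $\xi\to0$. Hence the constraints of
\eqref{eq:qp} with $i\notin I_0(0)$ are inactive and the corresponding
entries of $\lambda_x$ vanish. It follows that $L(0,\lambda_x)=0$, and
that $\eta=\nabla L(0,\lambda_x)$ satisfies $\eta^\top d\le0$ for all
$d\in\Gamma$.

The constraints of \eqref{eq:qp} and the identity \eqref{eq:energy}
give
\begin{equation}\label{eq:key}
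\begin{aligned}
 \nabla L(x,\lambda)^\top\xi+\alpha L(x,\lambda)
 &\le\nabla f(x)^\top\xi+\alpha f(x)\\
 &=-\norm\xi^2+\alpha L(x,\lambda_x).
\end{aligned}
\end{equation}
On the left, $\nabla L(x,\lambda)=Q_\lambda x+o(\norm x)$ and
$L(x,\lambda)=\frac12x^\top Q_\lambda x+o(\norm x^2)$. On the right,
$\nabla L(x,\lambda_x)=-\xi$, so $\eta=-\xi+O(\norm x)$. The
trapezoidal rule on the segment from $0$ to $x$ gives
\[
 L(x,\lambda_x)=\tfrac12(\eta-\xi)^\top x+o(\norm x^2).
\]
Thus \eqref{eq:key} implies
$\norm\xi^2\le C\norm x\norm\xi+C\norm x^2$, and so $\xi$ and $\eta$
are $O(\norm x)$. Moreover,
$\eta^\top x\le\eta^\top(x-\Pi_\Gamma(x))\le C\norm x\delta$. Using
\eqref{eq:key} once more,
\[
 x^\top Q_\lambda\xi+\tfrac\alpha2x^\top\xi
 \le-\tfrac\alpha2x^\top Q_\lambda x+C\norm x\delta+o(\norm x^2).
\]
Fix $t>0$ at which $x(\cdot)$ and $q(x(\cdot))$ are differentiable,
and let $\lambda$ attain the maximum in $q(x(t))$. The function
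$q(x(\cdot))-\frac12x(\cdot)^\top Q_\lambda x(\cdot)$ has a minimum at
$t$, so $\frac{d}{dt}q=x^\top Q_\lambda\xi$. This proves
\eqref{eq:d1}.

Next, let $\varphi$ be $f$, some $h_j$, or some $g_i$ with
$i\in I_0(0)$. Then
\[
 \nabla\varphi(0)^\top(\xi+\alpha x)
 =\nabla\varphi(x)^\top\xi+\alpha\varphi(x)+O(\norm x^2).
\]
The sum $\nabla\varphi(x)^\top\xi+\alpha\varphi(x)$ is zero for $h_j$,
nonpositive for $g_i$, and $O(\norm x^2)$ for $f$ by the equality in
\eqref{eq:key}. Hoffman's bound for $\Gamma$ then gives
$\delta(\xi+\alpha x)=O(\norm x^2)$. The gradient of $\frac12\delta^2$
is $w=x-\Pi_\Gamma(x)$, which satisfies $w^\top x=\delta^2$ and
$w^\top d\le0$ for $d\in\Gamma$. Therefore
\[
 w^\top\xi=w^\top(\xi+\alpha x)-\alpha\delta^2
 \le O(\norm x^3)-\alpha\delta^2,
\]
which is \eqref{eq:d2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Assume (i) and let $H=q+\frac\alpha4\norm x^2+K\delta^2$. By
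\eqref{eq:q}, Lemma~\ref{lem:diss}, and Young's inequality, for $K$
large and $x$ near $0$,
\[
 \tfrac\beta2\norm x^2\le H\le C\norm x^2,\qquad
 \dot H\le-\tfrac{\alpha\beta}2\norm x^2 .
\]
This gives (ii), which contains (iii). If (iii) holds, then
Lemma~\ref{lem:halving} with $\tau=\mu^{-1}\log(2M)$ gives (i).
\end{proof}

\subsection{Stability of Degenerate and Nonisolated Minimizers}
We now drop quadratic growth. Nothing is assumed about the shape of
the set of minimizers.

\begin{theorem}[Characterization of stable points]\label{thm:stab}
Let $f,g,h$ be $C^1$ and subanalytic, let MFCQ hold at $x^*\in\Cc$,
and let $\alpha>0$. The following hold relative to $\real^n$, and also
relative to $\Cc$.
\begin{enumerate}
\item $x^*$ is Lyapunov stable if and only if it is a local minimizer,
 in which case it is semistable.
\item $x^*$ is asymptotically stable if and only if it is a strict
 local minimizer.
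\item Let $r>2$. Then $x^*$ has growth of order $r$ if and only if it
 is Lyapunov stable and there is $M>0$ such that all solutions
 starting near $x^*$ satisfy $\norm{x(t)-x^*}\le Mt^{-1/(r-2)}$ for
 $t>0$.
\end{enumerate}
\end{theorem}

The proof uses the exact penalty function, which serves in
\cite{AC,WCS} as a Lyapunov function for isolated KKT points.
Proposition~\ref{prop:res} lets us quantify its decrease.

\begin{lemma}[Decay of the exact penalty]\label{lem:pen}
Under the hypotheses of Theorem~\ref{thm:stab}, there exist $K,c>0$,
$\gamma\in(0,\frac12)$, and a closed ball $\Bc\subset\Rc$ centered at
$x^*$ such that $V=f-f(x^*)+K\nu$ satisfies
\begin{equation}\label{eq:V}
 -\dot V\ge\norm{\dot x}^2,\qquad -\dot V\ge c|V|^{2-2\gamma}
\end{equation}
along solutions in $\Bc$. If $x^*$ is a local minimizer, one can also
arrange that $V\ge0$ on $\Bc$. If $x^*$ has growth of order $r>2$, one
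can in addition take $\gamma=1/r$.
\end{lemma}

\begin{proof}
Near $x^*$, the entries of all $\lambda\in\La(x)$ are bounded by some
$B$. Since $u\ge0$, we have $u^\top g+v^\top h\le-\sigma+2B\nu$. Also,
$\dot\nu\le-\alpha\nu$ by Lemma~\ref{lem:basic}(ii). For $K\ge2B+1$,
\eqref{eq:energy} therefore gives
\begin{equation}\label{eq:Vdot}
 -\dot V\ge\norm{\nabla L(x,\lambda)}^2+\alpha(\sigma+\nu),
\end{equation}
where $\nabla L(x,\lambda)=-\dot x$. Take $\Bc$ so small that
$|V|\le1$, $\nu\le1$, and Proposition~\ref{prop:res} applies on it.
Then $|V|^{2-2\gamma}\le C(\Delta^{2-2\gamma}+\nu)$, and \eqref{eq:V}
follows from \eqref{eq:res1} and \eqref{eq:Vdot}.

Let $\bar x$ be a feasible point nearest to $x$, so that
$\norm{\bar x-x^*}\le2\norm{x-x^*}$. By Robinson's bound and the local
Lipschitz continuity of $f$, we can choose $K$ large, and then $\Bc$
small, so that on $\Bc$,
\[
 V(x)\ge f(\bar x)-f(x^*)+\norm{x-\bar x}.
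\]
At a local minimizer this gives $V\ge0$ on a small enough ball. Under
growth of order $r$ it gives $\norm{x-x^*}^r\le CV(x)$. In that case
\eqref{eq:res2} implies
$V\le C(V^{1/r}\norm{\nabla L}+\sigma+\nu)$, and we conclude with
\eqref{eq:square} and \eqref{eq:Vdot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We prove stability relative to $\real^n$, and we prove each converse
assuming stability only relative to $\Cc$.

(i) Let $x^*$ be a local minimizer. By Lemmas~\ref{lem:pen}
and~\ref{lem:length}, a solution travels a length of at most
$V(x(0))^\gamma/(\gamma\sqrt c)$ before leaving $\Bc$. This bound
tends to zero as $x(0)\to x^*$. Hence $x^*$ is Lyapunov stable, and
every maximal solution starting close to it is complete and converges
to some $\hat x$ in the interior of $\Bc$. By continuity
$\Ga(\hat x)=0$, so $\hat x$ is a KKT point. Applying \eqref{eq:res1}
at $\hat x$ with a KKT multiplier gives $f(\hat x)=f(x^*)$. Since
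$f\ge f(x^*)$ on $\Bc\cap\Cc$, the point $\hat x$ is a local
minimizer. It lies in $\Rc$, so it is Lyapunov stable by what we have
just shown. Thus $x^*$ is semistable.

If $x^*$ is not a local minimizer, there are feasible points $x_0$
arbitrarily close to it with $V(x_0)<0$. A maximal solution from $x_0$
that stayed in $\Bc$ would be complete and would satisfy
$\dot V\le-c|V(x_0)|^{2-2\gamma}<0$. This is impossible because $V$ is
bounded on $\Bc$. So $x^*$ is not Lyapunov stable.

(ii) If the minimizer is strict and $\Bc$ is small, then
$f(\hat x)=f(x^*)$ forces $\hat x=x^*$. The converse follows from
Lemma~\ref{lem:halving}.

(iii) Under growth of order $r$, nearby solutions converge to $x^*$ by
(ii). Lemma~\ref{lem:length} with $\gamma=1/r$ gives
$\norm{x(t)-x^*}\le CV(x(t))^{1/r}\le Mt^{-1/(r-2)}$. For the
converse, apply Lemma~\ref{lem:halving} with
$\tau=(2M/\norm{x(0)-x^*})^{r-2}$.
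\end{proof}

\subsection{Global Convergence}
We come to the main result, which answers Problem~\ref{prob}(ii) in
the affirmative.

\begin{theorem}[Convergence without constraint
qualifications]\label{thm:global}
Let $f,g,h$ be $C^1$ and subanalytic (for instance, real-analytic),
and let $\alpha>0$.
\begin{enumerate}
\item Every bounded solution $x:[0,T)\to\real^n$ has finite arclength.
 In particular, it converges to a point $x^*$ as $t\to T$.
\item If $T=\infty$, then $x^*$ is a feasible approximate KKT point,
 and $\norm{x(t)-x^*}=O(t^{-\epsilon})$ for some $\epsilon>0$. If
 moreover either MFCQ or CRC holds at $x^*$, then $x^*$ is a KKT
 point.
\item If $\Cc$ is bounded and MFCQ holds on $\Cc$, there is an open
 set $X$ with $\Cc\subset X\subset\Rc$, independent of $\alpha$, such
 that every maximal solution starting in $X$ is complete and converges
 to a KKT point.
\end{enumerate}
\end{theorem}

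The exact penalty is not available here, because no finite $K$ need
dominate the multipliers. Nor can we apply Remark~\ref{rem:signs} to
the constraints themselves, since the products $u_ig_i$ and $v_jh_j$
have mixed signs along an infeasible solution. We use the monotonicity
in Lemma~\ref{lem:basic}(ii) to build new coordinates in which every
product but one has a known sign.

Fix a bounded solution, with $\norm{x(t)}\le R$. Put
\[
 s(t)=e^{-\alpha t},\qquad s_T=\lim_{t\to T}s(t),\qquad z(t)=s(t)-s_T .
\]
Then $h(x(t))=s(t)h^0$ with $h^0=h(x(0))$. Each ratio
$c_i(t)=g_i(x(t))/s(t)$ is nonincreasing, so it has a limit
$c_i^*\in[-\infty,\infty)$. For $t$ close to $T$, define
\[
 p_i(t)=\begin{cases}
 c_i(t)-c_i^*&\text{if }c_i^*>-\infty,\\
 -1/c_i(t)&\text{if }c_i^*=-\infty .
 \end{cases}
\]
We have $z>0$, $p\ge0$, and $(z,p)\to0$ as $t\to T$. Let $Z$ be the
set of all $(x,z,p)\in\real^n\times[0,1]\times[0,1]^m$ with
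$\norm x\le R$ and
\begin{equation}\label{eq:Z}
\begin{aligned}
 h(x)&=(z+s_T)h^0,\\
 g_i(x)&=(z+s_T)(c_i^*+p_i)&&\text{if }c_i^*>-\infty,\\
 p_ig_i(x)&=-(z+s_T)&&\text{if }c_i^*=-\infty .
\end{aligned}
\end{equation}
The solution enters this definition only through finitely many
constants, so $Z$ is compact and subanalytic. It contains
$(x(t),z(t),p(t))$ for $t$ close to $T$.

At each time with $x(t)\in\Dc$, choose any $(u,v)\in\La(x(t))$ and
write
\[
 \xi=\Ga(x),\quad\eta=\xi+\nabla f(x),\quad
 \omega=u^\top g(x)+v^\top h(x).
\]
By \eqref{eq:energy}, $\alpha\omega=\eta^\top\xi$. In particular,
$\omega$ does not depend on the choice of multiplier.

\begin{lemma}[Multipliers define a conormal vector]\label{lem:con}
For almost all $t$ close to $T$, there is $b\in\real^m$ with $b\ge0$
such that $(\eta;\omega/s,b)$ is conormal to $Z$ at
$(x(t),z(t),p(t))$.
\end{lemma}

\begin{proof}
Let $(x',z',p')$ be the velocity of a $C^1$ curve in $Z$ at this
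point. Differentiating \eqref{eq:Z} gives
\[
 Dh\,x'=h^0z',\qquad \nabla g_i^\top x'=c_iz'+\theta_ip_i',
\]
where $\theta_i=s$ if $c_i^*>-\infty$ and $\theta_i=sc_i^2$ otherwise.
Multiply these equations by $v$ and $u_i$ and add. By \eqref{eq:kkt},
$Dg^\top u+Dh^\top v=-\eta$. Also,
$\sum_iu_ic_i+v^\top h^0=\omega/s$. With $b_i=\theta_iu_i\ge0$ we
obtain
\begin{equation}\label{eq:con}
 \eta^\top x'+\frac\omega s\,z'+b^\top p'=0 .\qedhere
\end{equation}
\end{proof}

In \eqref{eq:energy}, only the term $\omega$ can make the objective
increase. A first application of Theorem~\ref{thm:loj} bounds it from
above.

\begin{lemma}[Bound on the constraint correction]\label{lem:work}
Let $F$ bound $\norm{\nabla f}$ on the ball of radius $R$. There exist
$C_0>0$ and a rational $\gamma\in(0,\frac12)$ such that, for almost
all $t$ close to $T$,
\[
 \omega\le C_0sz^{\gamma-1}\norm\eta,\qquad
 \norm\eta\le F+\alpha C_0sz^{\gamma-1}.
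\]
\end{lemma}

\begin{proof}
The first bound is trivial if $\omega\le0$. If $\omega>0$, apply
Theorem~\ref{thm:loj} to $Z$, with $(z,p)$ in the role of $p$, and to
the vector of Lemma~\ref{lem:con}. The products $\omega z/s$ and
$b_ip_i$ are all nonnegative, so the sum in \eqref{eq:loj} vanishes.
The inequality for the coordinate $z$ is then
$\omega z/s\le C_0z^\gamma\norm\eta$. The second bound follows from
the first and $\norm\eta^2=\alpha\omega+\eta^\top\nabla f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i) The solution has finite length on compact subintervals of $[0,T)$,
so we only consider $t$ close to $T$. Since $\dot z=-\alpha s$,
Lemma~\ref{lem:work} gives
\[
 \norm{\dot x}\le2F-\frac{C_0}\gamma\frac{d}{dt}z^\gamma .
\]
This settles the case $T<\infty$.

Let $T=\infty$, so that $z=s\le1$. With $C_1=C_0(F+\alpha C_0)$,
Lemma~\ref{lem:work} shows that
\[
 \chi:=C_1z^\gamma-\omega\ge0 .
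\]
By \eqref{eq:energy}, the function $f(x)+(C_1/\gamma)z^\gamma$ has
time derivative $-\norm\xi^2-\alpha\chi\le0$. It is bounded below, so
it decreases to a limit $f_\infty$. Hence
\begin{equation}\label{eq:E}
 E=f(x)+\frac{C_1}\gamma z^\gamma-f_\infty
\end{equation}
is nonnegative along the solution, tends to zero, and satisfies
\begin{equation}\label{eq:Edot}
 -\dot E=\norm\xi^2+\alpha\chi .
\end{equation}

We now adjoin $E$ as a coordinate and apply Theorem~\ref{thm:loj} a
second time. Let $\tilde Z$ be the set of $(x,z,p,E)$ with
$(x,z,p)\in Z$ and $E$ given by \eqref{eq:E}. It is compact, and it is
subanalytic because $\gamma$ is rational. At a point with $z>0$, the
velocity of a $C^1$ curve in $\tilde Z$ satisfies
$E'=\nabla f^\top x'+C_1z^{\gamma-1}z'$. At points of the solution,
\eqref{eq:con} thus becomes
\[
 \xi^\top x'-\frac\chi z\,z'+b^\top p'+E'=0 .
\]
So $(\xi;-\chi/z,b,1)$ is conormal to $\tilde Z$. The products of its
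last entries with $(z,p,E)$ are $-\chi$, $b_ip_i\ge0$, and $E\ge0$.
Since $(z,p,E)\to0$, Theorem~\ref{thm:loj} for the coordinate $E$
gives $\tilde\gamma\in(0,\frac12)$ such that, for almost all large
$t$,
\[
 E\le C\big(E^{\tilde\gamma}\norm\xi+\chi\big).
\]
By \eqref{eq:square} and \eqref{eq:Edot}, we have
$-\dot E\ge cE^{2-2\tilde\gamma}$ for some $c>0$, as well as
$-\dot E\ge\norm{\dot x}^2$. Lemma~\ref{lem:length}, applied from a
large time onward, gives
\[
 \int_t^\infty\norm{\dot x}
 =O\big(t^{-\tilde\gamma/(1-2\tilde\gamma)}\big).
\]

(ii) The last estimate gives the rate, and $x^*\in\Cc$ by
Lemma~\ref{lem:basic}(ii). As $\norm{\dot x}$ is integrable, there are
times $t_\ell\to\infty$ such that $x^\ell=x(t_\ell)\in\Dc$ and
$\Ga(x^\ell)\to0$. Any $\lambda^\ell\in\La(x^\ell)$ satisfy
$\nabla L(x^\ell,\lambda^\ell)\to0$. For $i\notin I_0(x^*)$,
\[
 \nabla g_i(x^\ell)^\top\Ga(x^\ell)+\alpha g_i(x^\ell)
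 \to\alpha g_i(x^*)<0,
\]
so $u_i^\ell=0$ for large $\ell$. Thus $x^*$ is an approximate KKT
point. Under MFCQ, $\Ga$ is continuous at $x^*$, so $\Ga(x^*)=0$ and
$x^*$ is a KKT point. Under CRC, apply Lemma~\ref{lem:crc}.

(iii) We may assume $\Cc\ne\emptyset$. Choose a bounded open set $U$
with $\Cc\subset U$ and $\overline U\subset\Rc$. Let
$\nu_0=\min_{\partial U}\nu>0$ and $X=\{x\in U\mid\nu(x)<\nu_0\}$.
Since $\nu$ is nonincreasing, a solution starting in $X$ never reaches
$\partial U$. The claim follows from Lemma~\ref{lem:basic}(iv) and
parts (i) and (ii).
\end{proof}

\begin{remark}[Scope of the result]
Parts (i) and (ii) apply to every bounded solution, but they do not
assert that a complete solution starts from a given point. The
exponent $\epsilon$ is not explicit and may depend on the solution.
\oprocend
\end{remark}

\section{Comparison With Earlier Guarantees}
Table~\ref{tab} compares our hypotheses with those of~\cite{AC}. That
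work also proves asymptotic stability of local minimizers that are
isolated KKT points, for data that need not be subanalytic. That
statement is complementary to ours. The first two examples below are
covered by our results and not by those of~\cite{AC}. The last two
concern the hypotheses we retain.

\begin{table}[t]
\caption{Hypotheses for stability and convergence}\label{tab}
\centering\footnotesize
\begin{tabular}{p{1.5cm}p{3.2cm}p{2.7cm}}
\hline
Property & In \cite{AC} & Here, for all $\alpha>0$\\
\hline
Convergence to a point & Analytic data, bounded $\Cc$, LICQ on $\Cc$,
large $\alpha$ & $C^1$ subanalytic data, bounded solution\\[2pt]
Semistability & Analytic data, LICQ, large $\alpha$, quadratic growth
from the set of minimizers, a cone condition on that set
& $C^1$ subanalytic data, MFCQ, local minimality (also
necessary)\\[2pt]
Exponential stability & LICQ, strict complementarity, second-order
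sufficiency & $C^2$ data, MFCQ, quadratic growth (also necessary)\\
\hline
\end{tabular}
\end{table}

\begin{example}[Complementarity constraints]
Let $x=(y,w)\in\real^d\times\real^d$, let $f$ be any real-analytic
function, and impose $-x\le0$, $y^\top w\le0$, and $\norm x^2-1\le0$.
MFCQ fails at every feasible point, because a direction that increases
all vanishing coordinates cannot decrease $y^\top w$ to first order.
On the infeasible set $O=\{x\mid x>0,\ \norm x<1\}$, the vector
$\xi=-\frac34\alpha x$ is strictly feasible for \eqref{eq:qp}, so
$O\subset\Rc$. By Lemma~\ref{lem:basic}(ii), a solution starting in
$O$ stays in a compact subset of $O$ on bounded time intervals. All
maximal solutions from $O$ are therefore complete and bounded. Each
converges to a feasible approximate KKT point by
Theorem~\ref{thm:global}. \oprocend
\end{example}

\begin{example}[Nonunique multipliers]
Minimize $x_3$ subject to $2x_1^2-x_2^2\le x_3$ and
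$2x_2^2-x_1^2\le x_3$. At the origin MFCQ holds, while LICQ and CRC
fail. Adding the constraints gives $x_3\ge\frac12(x_1^2+x_2^2)$, so
the origin has quadratic growth. It is exponentially stable by
Theorem~\ref{thm:exp}. \oprocend
\end{example}

\begin{example}[Hypotheses of Theorem~\ref{thm:global}]
For $f(x)=x$ and $h(x)=x^2$, the flow is $\dot x=-\alpha x/2$ away
from $0$, and the problem has no KKT point. So the word
``approximate'' cannot be deleted from (ii).

For $f=0$ and $h(x)=xe^{-x}$, LICQ holds on $\Cc=\{0\}$ and
$\Ga(x)=\alpha x/(x-1)$ for $x\ne1$. Solutions with $x(0)>1$ diverge.
One must therefore restrict to bounded solutions or to a suitable
neighborhood of $\Cc$, and the convergence theorem of~\cite{AC} is to
be read in that way too.

Finally, smoothness cannot replace subanalyticity. Even without
constraints, a bounded gradient trajectory of a $C^\infty$ function
may fail to converge~\cite{PdM}. \oprocend
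\end{example}

\begin{example}[Stability needs a constraint qualification]
Let $f(x)=x_1^2$ and $h(x)=(x_2,\,x_1x_2^2)$. Then $\Cc=\{x_2=0\}$,
and the origin is a KKT point with quadratic growth. For $x_2\ne0$,
the constraints of \eqref{eq:qp} force
$\dot x=(\alpha x_1,-\alpha x_2)$. The origin is thus unstable
relative to $\real^2$ for every $\alpha$, so MFCQ cannot simply be
omitted from Theorems~\ref{thm:exp} and~\ref{thm:stab}. \oprocend
\end{example}

\section{Conclusions}
We have shown that bounded solutions of the safe gradient flow have
finite arclength for all $C^1$ subanalytic programs and all positive
gains. The argument combines a \Loj{} inequality for several functions
with the monotonicity that the barrier conditions impose on the
rescaled constraints. Under MFCQ, we have also characterized stability
and local convergence rates by the growth of the objective on the
feasible set. It remains open whether finite arclength persists
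without constraint qualifications for nonlinear class-$\mathcal K$
barrier conditions, for data definable in an arbitrary o-minimal
structure, and for discretizations of the flow.

\appendices

\section{Subanalytic Sets}\label{ap:sub}
We follow~\cite{BM}. A set is \emph{semianalytic} if, near each point
of the ambient space, it is a finite union of sets defined by finitely
many analytic equations and inequalities. It is \emph{subanalytic} if
it is locally the projection of a bounded semianalytic set. A map is
subanalytic if its graph is, and real-analytic and semialgebraic maps
are examples. Subanalytic sets are preserved by finite intersections,
products, and projections of bounded sets. Consequently, if $f,g,h$
are continuous and subanalytic, a compact set defined by semialgebraic
conditions on the variables and on the values $f(x),g(x),h(x)$ is
subanalytic. This covers the sets $Z$ and $\tilde Z$ constructed
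above.

We use two forms of Hironaka's resolution of singularities.
\begin{itemize}
\item A closed subanalytic set is the image of a real-analytic
 manifold under a proper real-analytic map~\cite[Thm.~0.1]{BM}.
\item Let $\varphi$ be real-analytic on a manifold $\mathcal M_0$ and
 not identically zero on any component. There is a proper surjective
 analytic map $\pi_1$ from a manifold onto $\mathcal M_0$ such that
 $\varphi\circ\pi_1$ is, in suitable coordinates centered at any given
 point, a monomial times a nonvanishing analytic
 function~\cite[Cor.~4.9]{BM}.
\end{itemize}

\begin{lemma}[Monomial parametrization]\label{lem:res}
Let $Z\subset\real^n\times\real^N$ be compact and subanalytic. There
exist a compact real-analytic manifold $\mathcal M$ and an analytic
map $\pi=(\pi_x,P)$ with $\pi(\mathcal M)=Z$ and the following
property. Each point of $\mathcal M$ is the center of a chart in which
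every $P_l$ is either identically zero or a monomial times a
nonvanishing analytic function.
\end{lemma}

\begin{proof}
The first result gives a manifold $\mathcal M_0$ mapping onto $Z$,
which is compact by properness. On each of its components, let
$\varphi$ be the product of those $p$-coordinates that do not vanish
identically there. Apply the second result and compose the two maps.
Analytic germs form a unique factorization domain, so each factor of a
monomial times a unit is again of that form.
\end{proof}

\section{A Lyapunov Test for Finite Arclength}
The following is the classical argument of~\cite{Loj}.

\begin{lemma}[Arclength and decay estimates]\label{lem:length}
Let $x:[0,T)\to\real^n$ and $E:[0,T)\to[0,\infty)$ be locally
absolutely continuous. Suppose that $-\dot E\ge\norm{\dot x}^2$ and
$-\dot E\ge cE^{2-2\gamma}$, with $c>0$ and $\gamma\in(0,\frac12)$.
Then
\[
 \int_t^T\norm{\dot x}\le\frac{E(t)^\gamma}{\gamma\sqrt c},\qquad
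 E(t)\le\big((1-2\gamma)ct\big)^{-\frac1{1-2\gamma}},
\]
for $0\le t<T$ and $0<t<T$, respectively.
\end{lemma}

\begin{proof}
The geometric mean of the two hypotheses is
$-\dot E\ge\sqrt c\,E^{1-\gamma}\norm{\dot x}$. While $E>0$, we thus
have $-\frac{d}{dt}E^\gamma\ge\gamma\sqrt c\,\norm{\dot x}$ and
$\frac{d}{dt}E^{2\gamma-1}\ge(1-2\gamma)c$. If $E$ reaches zero, it
stays there and $\dot x=0$ from then on. Integration gives both
bounds.
\end{proof}

\section{Approximate KKT Points Under Constant Rank}
The next fact is known~\cite{AHSS}. We include the short proof.

\begin{lemma}[Approximate KKT points under CRC]\label{lem:crc}
An approximate KKT point at which CRC holds is a KKT point.
\end{lemma}

\begin{proof}
Let $x^\ell\to x^*$ and $\lambda^\ell$ be as in the definition. Choose
$J$ so that $\{\nabla h_j\}_{j\in J}$ is a basis of the row space of
$Dh$ at $x^*$. By CRC, it remains a basis nearby. By Carath\'eodory's
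theorem for cones, we can rewrite
$Dg(x^\ell)^\top u^\ell+Dh(x^\ell)^\top v^\ell$ as a combination of
linearly independent vectors
$\{\nabla g_i(x^\ell)\}_{i\in I}\cup\{\nabla h_j(x^\ell)\}_{j\in J}$,
with $I\subset I_0(x^*)$ and nonnegative coefficients on $I$. Pass to
a subsequence on which $I$ is fixed. By CRC, these gradients are also
independent at $x^*$. The combinations tend to $-\nabla f(x^*)$, so
the coefficients converge, and their limit is a KKT multiplier.
\end{proof}

\end{document}
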